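\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bT}{\overline\Theta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Singularity Formation for Forced Electroconvection in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The charge density of a fluid in a porous medium under a transversal magnetic field obeys an active scalar equation with the scaling and the maximum principle of critical SQG. We prove that, for every nonzero magnetic field, this equation has smooth solutions that become discontinuous in finite time. The solutions are arbitrarily small in $L^\infty$, and they are driven by a source that is arbitrarily small in a subcritical space $L^s_tC^\alpha_x$, $s>1$, $\alpha>0$. Without the magnetic field, no source in this class can produce a discontinuity.
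\end{abstract}

\maketitle

\section{Introduction}

A thin layer of charged fluid is moved by the electric field of its own charges and, in a magnetic field, by the Lorentz force. For a porous medium and a constant transversal field of strength $B\ge 0$, Abdo, Constantin, Ignatova and Lin \cite{ACIL} derived the system
\begin{align}
&\pa_t q+u\cdot\na q+\Lambda q-B\na\cdot u^\perp=f,\label{eq:q}\\
&(1+B^2)u+Bqu^\perp+\na p=BR^\perp q-qRq,\qquad \na\cdot u=0,\label{eq:u}
\end{align}
on $\TT^2=(\RR/2\pi\mathbb Z)^2$, to which we have added a source of charge $f$. Here $q$ is the charge density, $\Lambda=\sqrt{-\Delta}$, $R=\na\Lambda^{-1}$ and $u^\perp=(-u_2,u_1)$. As in \cite[Section 2]{ACIL}, the velocity has a periodic stream function and is determined by the curl of \eqref{eq:u}. Elimination of the vorticity gives the equation of Darcy law electroconvection in a magnetic field (DECM),
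\be\label{decm}
\pa_tq+\frac1{1+B^2}\Big((BR^\perp q+u)\cdot\na q+\Lambda q\Big)=f .
\ee

This equation has an $L^\infty$ maximum principle, and the $L^\infty$ norm is invariant under its scaling $q(\lambda x,\lambda t)$. The critical surface quasigeostrophic equation (SQG) has the same two properties, and it is globally regular \cite{KNV,CV,KN}. Its regularity survives sources in the subcritical spaces $L^1_tC^\alpha_x$, $\alpha>0$: the drift stays bounded in BMO, the linear evolution is then bounded on H\"older spaces of small exponent \cite[Section 3]{KN}, and Duhamel's formula gives a uniform H\"older bound.

For $B=0$ and $f=0$, global regularity was proved for small data in \cite{AI}, and recently for all data by Abdo, Constantin, Ignatova, Lin and Nguyen \cite{ACILN}. For $B>0$ and $f=0$, the paper \cite{ACIL} gives global weak solutions, SQG limits as $B\to\infty$, and global regularity in strong fields when $B\|q_0\|_{L^\infty}\le c$ and $\|q_0\|_{H^3}\le C(1+B^2)$. It points out that the modulus of continuity and the H\"older norm that control critical SQG are sensitive to the velocity law, and it leaves open whether DECM has a comparable regularity theory. We show that, when subcritical sources are allowed, it does not, even for small solutions.

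\begin{thm}\label{main}
Let $B>0$ and $\varepsilon_0>0$. There exist $\alpha>0$, $s>1$, $T>0$, and functions $q,f\in C^\infty(\TT^2\times[0,T))$ of zero spatial mean that solve \eqref{eq:q}--\eqref{eq:u}, such that
\be\label{small}
\sup_{0\le t<T}\|q(t)\|_{L^\infty}+\|f\|_{L^s(0,T;C^\alpha)}\le\varepsilon_0 ,
\ee
and $q(t)$ converges in $L^2$, as $t\to T$, to a discontinuous function $q_T$. Near the origin, $q_T$ is a smooth nonconstant function of the polar angle. In particular, every H\"older norm of $q(t)$ tends to infinity as $t\to T$.
\end{thm}

The singularity is caused by the magnetic field. This follows from a small adaptation of the argument of \cite{ACILN}.

\begin{prop}\label{zero}
Let $B=0$, and let $q$ be a smooth solution of zero mean on $[0,T)$, $T<\infty$, with $f\in L^1(0,T;C^\alpha)$ for some $\alpha>0$. Then the functions $q(t)$, $0\le t<T$, have a common modulus of continuity.
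\end{prop}

Theorem \ref{main} does not decide the case $f=0$, nor the case of a source that is smooth up to time $T$, and the numbers $\alpha$ and $s-1$ that it provides are small. It shows that a proof of regularity for $B>0$, if there is one, cannot tolerate the sources that are tolerated by the proofs for SQG and for $B=0$.

We describe now the proof. Because of the term $Bqu^\perp$, the charge is a coefficient of the elliptic equation for the stream function. A charge that depends only on the polar angle, and has fourfold symmetry, amplifies every uniform flow by a factor $r^{-\gamma}$ at distance $r$ from the origin, with $\gamma>0$. If this profile is smoothed at scale $\lambda$, a small perturbation of the charge at scale one therefore drives the core much faster than dissipation acts. In the core we obtain an inviscid equation with two scalar controls. The main step is to steer this equation from the profile at scale $\lambda$ to the profile at scale $\lambda/2$, with a source of size $\eps^{c_0}$ and with bounds that are polynomial in $1/\eps$. We add to the profile a fine stratification of small amplitude and large gradient. In its steep layers, suitable controls amplify short waves and then damp them, and this displaces the layers at negligible cost. Commutators of such displacements move the whole fluid. Repeating the construction at all dyadic scales gives the theorem.

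Several ideas come from earlier work. Homogeneous solutions with singular gradient are classical in elliptic theory \cite{PS}, and loss of continuity for linear equations with prescribed supercritical drift was shown in \cite{SVZ}. Amplification of short waves is the mechanism in the forced singularities of C\'ordoba and Mart\'inez-Zoroa for the inviscid porous media equation \cite{CM}; see \cite{ABC,Dai,Zheng} for later results, including unforced ones. A force that is only integrable in time, with values in a well-posedness class, is used in \cite{CMZ} for hypodissipative Navier--Stokes equations. Waves that grow from tiny seeds, act through their mean flux and then decay appear in OpenAI's construction for the forced Navier--Stokes equations, as presented in \cite{LR}. These equations are inviscid or supercritical by scaling, whereas \eqref{decm} is critical. The use of commutators is standard in geometric control theory; see \cite{AS} for fluids.

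The paper is organized as follows. In Section \ref{S2} we rewrite the equation of state and prove the amplification property. In Section \ref{S3} we state the control result and introduce coordinates adapted to the stratification. The waves are constructed in Section \ref{S4}, and the control result is proved in Section \ref{S5}. Theorem \ref{main} is proved in Section \ref{S6} and Proposition \ref{zero} in Appendix \ref{A}.

\section{Equation of State and Amplification of the Velocity}\label{S2}

We write $\{a,b\}=\na^\perp a\cdot\na b=\pa_1a\,\pa_2b-\pa_2a\,\pa_1b$ and
\[
\cL_\theta\zeta=\Delta\zeta+\{\zeta,\theta\}=\na\cdot(\na\zeta+\theta\na^\perp\zeta).
\]
Let $\beta=B/(1+B^2)$, $\theta=\beta q$, $\phi=\Lambda^{-1}q$ and $u=\na^\perp\psi$. The curl of \eqref{eq:u} is $\cL_\theta\psi=-\Lambda\theta+B^{-1}\{\phi,\theta\}$, that is, $\cL_\theta(\psi-\phi/B)=B^{-2}\Lambda\theta$. With $\zeta=(\psi-\phi/B)/(1+B^2)$, equation \eqref{decm} becomes
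\be\label{th}
\pa_t\theta+\{\zeta,\theta\}+c_1R^\perp\theta\cdot\na\theta+c_2\Lambda\theta=\beta f,\qquad \cL_\theta\zeta=c_3\Lambda\theta,
\ee
where $c_1=1+B^{-2}$, $c_2=(1+B^2)^{-1}$ and $c_3=c_2B^{-2}$. Adding a function of time to $\theta$ only changes the mean of $f$. We therefore ignore the zero mean condition until the end.

The term $\theta\na^\perp\zeta$ does not contribute to the energy identity. Hence $\cL_\theta$ is invertible modulo constants, and differentiation of the equation gives, on a torus of any size,
\be\label{en}
\cL_\theta\zeta=\na\cdot\cE\quad\Longrightarrow\quad\|\na\zeta\|_{H^m}\le C_m(1+\|\theta\|_{C^m})^m\|\cE\|_{H^m}.
\ee

Let $(r,\varphi)$ be polar coordinates. Fix a smooth, even, $\frac\pi2$-periodic function $P_0\not\equiv0$, supported where $\frac12<|\tan\varphi|<2$, with $|P_0|\le1$. Let $P=MP_0$ with $M>0$ small, and let $S(z)=P(\arctan z)$. Fix a smooth even function $a>0$ on $\RR$ with
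\be\label{area}
a(t)=|t|\ \text{ for } |t|\ge1,\qquad\int_\RR(a(t)-|t|)\,dt=0,
\ee
and set $a_\ell(t)=\ell a(t/\ell)$. Let $0\le\eta\le1$ be a radial cutoff, equal to one on $B_1$ and supported in $B_2$. For small $\ell$ our profiles are
\be\label{lens}
\Theta_\ell(x)=\eta(x)\,S\big(x_2/a_\ell(x_1)\big).
\ee
They are even and equal to $\eta P(\varphi)$ for $r\ge C\ell$. With $\rho=(\ell^2+r^2)^{1/2}$, we have
\be\label{sym}
|\na^k\Theta_\ell|\le C_kM\rho^{-k},\qquad|\na^k\Lambda\Theta_\ell|\le C_kM\rho^{-1-k}.
\ee
The second bound follows from the first by splitting the kernel of $\Lambda$ at distance $\rho/2$. In this section constants do not depend on $\ell$, $M$ or $B$.

\begin{lem}\label{coord}
For small $M$ there is $\gamma\in(0,CM]$ such that, for every $\ell$, the equation $\cL_{S(x_2/a_\ell(x_1))}\Xi=0$ has a smooth solution $\Xi:\RR^2\to\RR^2$ with $\Xi(0)=0$ and $|\rho^\gamma\na\Xi-\mathbb I|\le CM$.
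\end{lem}

\begin{proof}
We identify the target with $\mathbb C$. The function $r^\mu e(\varphi)$ is annihilated by $\cL_P$ if $-e''-\mu P'e=\mu^2e$. Consider the self-adjoint operator $-\pa_\varphi^2-\mu P'$, $0\le\mu\le1$, on functions with $e(\varphi+\frac\pi2)=ie(\varphi)$. For $M=0$ its eigenvalues are $1,9,25,\dots$, all simple. Thus its lowest eigenvalue $\kappa(\mu)$ is continuous in $\mu$ and equal to $1+O(M)$, with an eigenfunction $e^{i\varphi}+O(M)$ in every $C^k$. The function $e^{i\varphi}$ has Rayleigh quotient one and is not an eigenfunction when $\mu=1$, so $\kappa(1)<1$. Hence $\kappa(\mu)=\mu^2$ for some $\mu=1-\gamma$ with $0<\gamma\le CM$.

Take $\ell=1$, write $\cL=\cL_{S(x_2/a(x_1))}$, and set $\Xi^0=\eta re^{i\varphi}+(1-\eta)r^\mu e$. Then $\cL\Xi^0$ has compact support and is $O(M)$ in every $C^k$. Its integral is zero, because the flux through a large circle is both independent of the radius and proportional to $r^\mu$. The Lax--Milgram theorem gives $\Xi'$ with $\cL\Xi'=-\cL\Xi^0$ and $\|\na\Xi'\|_{L^2(\RR^2)}\le CM$. Interior estimates on balls of radius $\rho/2$ give $|\na\Xi'|\le CM/\rho$. We take $\Xi=\Xi^0+\Xi'-\Xi'(0)$. For general $\ell$ we take $\ell^\mu\Xi(x/\ell)$.
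\end{proof}

\begin{prop}\label{ell}
Let $M$ be small.
\begin{enumerate}
\item Every smooth $\zeta$ on $\TT^2$ obeys $\|\rho^\gamma\na\zeta\|_{L^\infty}\le C\|\rho^\gamma\cL_{\Theta_\ell}\zeta\|_{L^\infty}$.
\item The solution of $\cL_{\Theta_\ell}\zeta=\Lambda\Theta_\ell$ obeys $|\na^k\zeta|\le C_kM\rho^{1-k}$ for $k\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\zeta$ have zero mean and let $|\cL_{\Theta_\ell}\zeta|\le\rho^{-\gamma}$. The energy identity and the local boundedness theorem for divergence form equations \cite[Theorem 8.17]{GT} give $|\zeta|\le C$. Interior estimates then bound $\na\zeta$ outside $B_{1/2}$. The map $\Xi$ is strictly monotone and $|\Xi-x|\le CM$ on $B_2$, so we can write $\zeta=v\circ\Xi$ on $B_1$. Since $\cL_{\Theta_\ell}\Xi=0$ there,
\[
\sum_{i,j}\rho^{2\gamma}(\na\Xi_i\cdot\na\Xi_j)\,(\pa_{ij}v)\circ\Xi=\rho^{2\gamma}\cL_{\Theta_\ell}\zeta .
\]
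This is a uniformly elliptic equation in nondivergence form with bounded right hand side. In two dimensions, bounded solutions of such equations obey an interior $C^1$ bound that does not depend on the regularity of the coefficients \cite[Theorem 12.4]{GT}. Thus $|\na\zeta|\le C|\na\Xi|$ on $B_{1/2}$.

(2) The solution is even. If $\zeta_r$ is its mean on $\pa B_r$, Wirtinger's inequality gives $\|\zeta-\zeta_r\|_{L^2(\pa B_r)}\le\frac r2\|\pa_\tau\zeta\|_{L^2(\pa B_r)}$, where $\pa_\tau$ is the tangential derivative. We test the equation on $B_r$ with $\zeta-\zeta_r$, and estimate the right hand side in $L^{3/2}$ by \eqref{sym}. For $E(r)=\int_{B_r}|\na\zeta|^2$ we obtain
\[
E\le\big(\tfrac14+CM\big)rE'+CMrE^{1/2},\qquad\text{and so}\qquad E\le\tfrac13rE'+CM^2r^2 .
\]
Therefore $(r^{-3}E)'\ge-CM^2r^{-2}$. Since $\|\na\zeta\|_{L^2}\le CM$, it follows that $E(r)\le CM^2r^2$. Interior estimates on balls of radius $\rho/2$ finish the proof.
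\end{proof}

Fix a small $\lambda$. Let $\zeta_b$ solve $\cL_{\Theta_\lambda}\zeta_b=c_3\Lambda\Theta_\lambda$, and define, for $i=1,2$,
\be\label{Fi}
g_i=-c_3^{-1}\Lambda(\eta x_i),\qquad F_i=c_3\Lambda g_i-\{\zeta_b,g_i\}.
\ee
The function $F_i$ is the first order source in the equation of state when a multiple of $g_i$ is added to $\Theta_\lambda$. The next result is the amplification property.

\begin{prop}\label{modes}
For $\lambda/2\le\ell\le\lambda$, the solution of $\cL_{\Theta_\ell}\zeta^\ell_i=F_i$ obeys
\[
|\rho^\gamma\na\zeta_i^\ell-e_i|\le CM\ \text{ on }B_1,\qquad|\na^k\zeta^\ell_i|\le C_k\rho^{1-\gamma-k}\ \text{ on }\TT^2,\quad k\ge1 .
\]
\end{prop}

\begin{proof}
Both $F_i$ and $\cL_{\Theta_\ell}(\eta\Xi_i)$ are within $CM$ of $\Delta(\eta x_i)$ in $L^\infty$, by Proposition \ref{ell}(2) and Lemma \ref{coord}. Apply Proposition \ref{ell}(1) to $\zeta_i^\ell-\eta\Xi_i$. Higher derivatives are bounded by interior estimates, since $|\na^kF_i|\le C_k\rho^{-k}$.
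\end{proof}

From now on $M$ is fixed, so small that $CM\le\frac1{10}$ here and $M\le\beta\varepsilon_0/10$.

\section{A Control Problem for the Inviscid Equation}\label{S3}

We pass to the variable $y=x/\lambda$ on the torus $\lambda^{-1}\TT^2$. For $\frac12\le\ell\le1$ we set
\[
\bT_\ell(y)=\Theta_{\lambda\ell}(\lambda y),\qquad\overline F_i(y)=\lambda^{1+\gamma}F_i(\lambda y),\qquad Z_i(y)=\lambda^{\gamma-1}\zeta_i^{\lambda\ell}(\lambda y).
\]
Thus $\cL_{\bT_\ell}Z_i=\overline F_i$ and $|\na^kZ_i|\le C_k(1+|y|)^{1-\gamma-k}$ for $k\ge1$. We consider the system
\be\label{ctl}
\pa_t\theta+\{\zeta,\theta\}=f,\qquad\cL_\theta\zeta=G(t)\cdot\overline F,
\ee
with a control $G(t)\in\RR^2$. We call $\int\|f\|_{L^\infty}dt$ the \emph{cost} of a solution.

\begin{prop}\label{control}
There are $c_0\in(0,1)$ and $C_0\ge1$ with the following property. Let $0<\varsigma\le1$ and $\eps=\lambda^\varsigma$. For all small $\lambda$, \eqref{ctl} has a smooth solution on $[0,1]$ with $(\theta,G)=(\bT_1,0)$ near $t=0$, with $(\theta,G)=(\bT_{1/2},0)$ near $t=1$, with cost at most $\eps^{c_0}$, and with
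\be\label{poly}
\|G\|_{C^1}+\|\theta-\bT_1\|_{C^1_tH^5_y}\le\eps^{-C_0}.
\ee
\end{prop}

The proof occupies the rest of this section and Sections \ref{S4} and \ref{S5}. In these sections the letter $x$ denotes the scalar $y_1$.

\subsection*{Paths}
A \emph{path} is a smooth solution of \eqref{ctl}, on a time interval of length at most one, that obeys \eqref{poly} with some exponent. In all our constructions this exponent is bounded independently of $\lambda$ and $\varsigma$. We write $d(\theta_0,\theta_1)\le A$ if a path of cost at most $A$ joins $\theta_0$ to $\theta_1$. We use three facts.
\begin{enumerate}
\item[(P1)] If $(\theta,G,f)$ solves \eqref{ctl}, so does $(\theta\circ\tau,\tau'G\circ\tau,\tau'f\circ\tau)$ for any smooth function $\tau(t)$. Thus paths can be reversed and made constant near their ends at no cost, and polynomially many paths, in $1/\eps$, can be concatenated into one.
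\item[(P2)] If $\theta_0$ and $\theta_1$ obey a bound of the form \eqref{poly}, then $d(\theta_0,\theta_1)\le\|\theta_0-\theta_1\|_{L^\infty}$. Indeed, we take $G=0$ and interpolate linearly.
\item[(P3)] Suppose that $(\theta,\zeta,G,f)$ solves \eqref{ctl} with an error $\na\cdot\cE$ in the second equation. By \eqref{en}, we can correct $\zeta$ at an additional cost $C\int(1+\|\theta\|_{C^2})^3\|\cE\|_{H^2}dt$.
\end{enumerate}
It is therefore enough to construct approximate solutions. No stability estimate for \eqref{ctl} is needed.

\subsection*{Parameters}
We set
\[
\delta=\eps^4,\qquad\Gamma=\eps/\delta=\eps^{-3},\qquad L=\eps^{-c},
\]
where $c>0$ is chosen last. We write $A\lesssim A'$ if $A\le CL^CA'$ for small $\lambda$, with $C$ independent of $c$, $\varsigma$, $\lambda$ and $\ell$. Only finitely many such bounds are used. Hence, for small $c$, all the factors $CL^C$ are less than $\eps^{-1/10}$. Note that $\log(1/\lambda)\le L$ for small $\lambda$, so that $\|\na\bT_\ell\|_{H^m}\lesssim1$.

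\subsection*{Coordinates}
We use coordinates $(x,z)$ given by $y=(x,h(x,z,t))$, where $h-z$ is periodic and $h_z>0$. Put $\vt=\theta(x,h)$ and $\psi=\zeta(x,h)$. Gradients and brackets of functions of $(x,z)$ are taken in these variables. After multiplication by $h_z$, the system \eqref{ctl} with $f=0$ reads
\be\label{graph}
h_z\vt_t-h_t\vt_z+\{\psi,\vt\}=0,\qquad\na\cdot(\sigma\na\psi)=h_z\,G\cdot\overline F(x,h),
\ee
where
\[
\sigma\na\psi=\mathcal A\na\psi+\vt\na^\perp\psi,\qquad\mathcal A=\begin{pmatrix}h_z&-h_x\\-h_x&(1+h_x^2)/h_z\end{pmatrix}.
\]
The first equation holds if $U=(h,\vt)$ obeys $U_t=\cV(\psi)$, where
\[
\cV(H)=\big(H_x,\ H_z\vt_x/h_z\big).
\]
So $\cV(H)$ represents transport by the stream function $H$.

Fix $\ell\in[\frac12,1]$. Let $\Omega_0=\{|x|\le4L,\ |z|\le4\}$ and $\Omega=\{|x|\le5L,\ |z|\le5\}$. Let
\[
h_0=z+(a_\ell(x)-1)\eta_0(x)\omega_0(z).
\]
Here $\eta_0$ is a cutoff equal to one for $|x|\le10L$ and supported in $|x|\le20L$. The function $\omega_0$ equals $z$ for $|z|\le10$, is supported in $|z|\le CL$, and obeys $-\frac1{40L}\le\omega_0'\le1$. Then $h_0=za_\ell(x)$ on $2\Omega$, $\pa_zh_0\ge1/C$, and all derivatives of $h_0$ are $\lesssim1$. We define
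\[
\vt^\circ=\bT_\ell(x,h_0),\qquad\vt_0=\vt^\circ+\eps\,\eta_\Omega\sin(z/\delta),\qquad U^\circ=(h_0,\vt^\circ),\qquad U_0=(h_0,\vt_0),
\]
where $\eta_\Omega$ is a cutoff equal to one on $\Omega$ and supported in $2\Omega$. On $\Omega$, $\vt_0=S(z)+\eps\sin(z/\delta)$ depends only on $z$. Its derivative is comparable to $\Gamma$ on the \emph{steep layers}
\[
\Sigma_0=\Omega_0\cap\{\cos(z/\delta)\ge\tfrac12\}\ \subset\ \Sigma=\Omega\cap\{\cos(z/\delta)\ge\tfrac14\}.
\]

Let
\[
\|g\|_m=\sum_{i+j\le m}\|\pa_x^i(\delta\pa_z)^jg\|_{L^2\cap L^\infty}.
\]
Until the end of Section \ref{S5}, $g=O(A)$ means that $\|g\|_m\lesssim A$ for each $m$. For an increment $(k,w)$ of $(h,\vt)$, the notation $(k,w)=O(A)$ means that $\|k\|_{L^\infty}\lesssim A$, $\na k=O(A)$ and $w=O(A)$. A \emph{state} is a pair $U=U_0+O(\eps^{1/2})$ with $\vt=\vt_0$ on $\Omega$. We write $\theta[U]$ for the corresponding function of $y$, and $d(U,U')$ for $d(\theta[U],\theta[U'])$. By (P2),
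\be\label{lip}
U-U'=O(A)\quad\Longrightarrow\quad d(U,U')\lesssim A/\delta .
\ee
For a state, multiplication by $\na h$, $1/h_z$ or $\vt$ preserves $O(A)$, and $\na h_x$ and $\vt_x$ are $O(1)$. The following estimate for layered coefficients is of a classical type \cite{CKV}.

\begin{lem}\label{lam}
If $U=U_0+O(\eps^{1/2})$, $\na\cdot(\sigma\na\psi+\cE)=0$ and $\cE=O(A)$, then $\na\psi=O(A)$.
\end{lem}

\begin{proof}
The symmetric part of $\sigma$ is $\mathcal A\gtrsim\mathbb I$. Applying $\pa_x^i(\delta\pa_z)^j$ to the equation and using the energy identity, we obtain the $L^2$ bounds by induction on $i+j$. Let $\cF=\sigma\na\psi+\cE$. Since $\pa_z\psi_x=\pa_x\psi_z$ and $\pa_z\cF_2=-\pa_x\cF_1$, the inequality
\[
\|g\|_{L^\infty}\le C(\|g\|_{L^2}+\|g_x\|_{L^2}+\|g_z\|_{L^2}+\|g_{xz}\|_{L^2})
\]
gives the $L^\infty$ bounds for $\psi_x$, $\cF_2$ and their derivatives $\pa_x^i(\delta\pa_z)^j$. Finally, $\psi_z$ is determined algebraically by $\psi_x$, $\cF_2$ and $\cE_2$.
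\end{proof}

\subsection*{Vector fields on states}
Let $Y(U)$ be a function or an increment that depends smoothly on the state. We call it \emph{tame of size $A$} if $Y(U)$ and its derivatives $D^nY(U)[U_1,\dots,U_n]$ are $O(A)$ whenever the directions $U_i$ are $O(1)$. More precisely, each norm is bounded by $A$ times a polynomial in $L$ and in finitely many norms of $\eps^{-1/2}(U-U_0)$ and of the $U_i$. Tameness is preserved by products, by $\pa_x$ and $\delta\pa_z$, and by the solution operator of Lemma \ref{lam}, as one sees by differentiating the equation in $U$.

A \emph{tame field} is a tame increment of size one whose second component vanishes on $\Omega$. The commutator $[Y_1,Y_2]=DY_2[Y_1]-DY_1[Y_2]$ of tame fields is a tame field. The $n$th Picard iterate for $U_\tau=Y(U)$ solves this equation with an error $O(|\tau|^n)$. We denote by $e^{\tau Y}U$ an iterate of fixed order, so high that the error is $O(\delta^{12})$ for $|\tau|\le\eps^{1/2}$. It is a state for these $\tau$.

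We need two kinds of fields. For $G\in\RR^2$, let $\psi_G(U)$ solve the second equation in \eqref{graph}, and let $X_G=\cV(\psi_G)$. We have
\be\label{psiG}
\psi_G=G\cdot Z(x,h)+\tilde\psi,\qquad\na\cdot\Big(\sigma\na\tilde\psi+\big(\vt-\bT_\ell(x,h)\big)\na^\perp\big[G\cdot Z(x,h)\big]\Big)=0 .
\ee
Let $|G|=1$. Since $\vt-\bT_\ell(x,h)=O(\eps^{1/2})$, Lemma \ref{lam} gives $\na\tilde\psi=O(\eps^{1/2})$. Since $\na Z$ is bounded and $\|\na^2Z\|_{H^m}\le C_m$, multiplication by $\na\psi_G$ preserves $O(A)$, and $\pa_x\na\psi_G$ and the derivatives of $\na\psi_G$ in $U$ are $O(1)$. Thus $X_G$ is a tame field. These bounds hold also in directions whose second component does not vanish on $\Omega$.

Next, for a function $\chi$, we define $\cK\chi$ and $Y_\chi$ by
\be\label{K}
\na\cdot(\sigma\na\cK\chi)+\{\chi,\vt\}=0,\qquad Y_\chi=\cV(\chi+\cK\chi).
\ee
Equivalently, $H=\chi+\cK\chi$ solves
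\be\label{H}
\na\cdot(\sigma\na H)=\na\cdot(\mathcal A\na\chi).
\ee
If $\na\chi$ is tame of size $A$, then so is $Y_\chi$.

\section{Displacement of the Steep Layers by Short Waves}\label{S4}

In this section we show that, for $\chi$ supported in the steep layers, one can move along a field close to $Y_\chi$ at negligible cost.

\begin{prop}\label{wave}
Let $\chi=\chi(U)$ be supported in $\Sigma_0$ and tame of size $\delta$. There is a tame field $\widetilde Y$ such that $\widetilde Y-Y_\chi$ is tame of size $\Gamma^{-1}$, and
\be\label{free}
d(U,e^{\tau\widetilde Y}U)\lesssim\delta^{11}\qquad\text{for all states $U$ and all }|\tau|\le\eps^{1/2}.
\ee
\end{prop}

\begin{proof}
{\bf Step 1. Choice of the controls.} Fix a state $U$ and a point of $\Sigma$, and define a matrix $\cM$ by
\[
\cM G=\frac{\vt_z}{\Gamma h_z}\Big(-\frac{\pa_x\psi_G}{1+h_x^2},\ \frac{\pa_z\psi_G}{h_z}\Big).
\]
By \eqref{psiG} and Proposition \ref{modes}, $|\cM|+|\cM^{-1}|\lesssim1$ and $\det\cM<0$. Take a constant $\kappa\lesssim1$, independent of $U$, such that $p_0=\kappa/h_z\ge2$. Given a control on $[0,T_1]$, we define
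\be\label{ode}
(p,v)(t)=(p_0,0)+\cM\,\Gamma\!\int_0^tG,\qquad d\log E=-\frac{dv+(1+h_x^2)\,p\,dp}{n(p)},\qquad J=\int_0^{T_1}E^2\,dp,
\ee
where $n(p)=(1-h_xp)^2+p^2$. The function $p$ will be the slope of the wave vector, and $E$ will be the envelope of the wave. Note that $n'(p)\ge1$ for $p\ge1$.

For $i=1,2$ we choose a piecewise smooth control with $|G|=1$ by prescribing the curve $\Gamma\int_0^tG$. The curve goes $\lceil L\varrho^{-5}\rceil$ times around a circle of radius $\varrho^2$ through the origin. It then follows the segment from $0$ to $\varrho e_i$. Finally it goes the same number of times, in the opposite direction, around the circle translated by $\varrho e_i$. We normalize $E=1$ at the beginning of the segment. In the following expansions the errors are pointwise, and their constants do not depend on $\varrho$.

Consider one turn, starting at $p$, and let $A=\oint v\,dp=\pm\pi\varrho^4\det\cM$. If $E$ goes from $E_0$ to $E_1$, then
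\[
\log\frac{E_1^2}{E_0^2}=2\oint v\,d\frac1n=-\frac{2n'(p)}{n(p)^2}A+O(\varrho^6),\qquad\oint E^2dp=E_0^2\Big(-\frac2{n(p)}A+O(\varrho^6)\Big).
\]
Consequently $\oint E^2dp=\big(\frac n{n'}(p)+O(\varrho^2)\big)(E_1^2-E_0^2)$. We orient the first circle so that $A<0$, and we take $\varrho=L^{-C_1}$ with $C_1$ large. Each of the first turns then multiplies $E^2$ by at least $e^{\varrho^5}$, and each of the last turns divides it by at least this number. Hence
\be\label{env}
T_1\lesssim\Gamma^{-1},\qquad E\le2,\qquad E(0)+E(T_1)\le3e^{-L/2}.
\ee
The contributions of the turns to $J$ telescope. Let $(\Delta p,\Delta v)=\varrho\cM e_i$, and let $E_*$ be the value of $E$ at the end of the segment. The value of $J$ for the $i$th control is
\[
J_i=\frac n{n'}(p_0)+\Delta p-E_*^2\,\frac n{n'}(p_0+\Delta p)+O(\varrho^2)=b_0\,\Delta p+\frac2{n'(p_0)}\Delta v+O(\varrho^2),
\]
with $b_0$ independent of $i$. Since $|\cM^{-1}|\lesssim1$, for large $C_1$ we have
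\be\label{Jlow}
J_1^2+J_2^2\gtrsim1\quad\text{on }\Sigma.
\ee
The two controls do not depend on $U$ or on the point. In Steps 2--4 we use either one of them.

{\bf Step 2. The waves.} Let $N$ be a large integer. We call a quantity \emph{negligible} if it is $O(\delta^{N-C})$ with $C$ independent of $N$, and we write $\equiv$ for equality up to negligible terms. By \eqref{env}, $E$ is negligible at $t=0$ and at $t=T_1$. In Steps 2--4 all amplitudes, mean quantities and their remainders are obtained from $U$ and $E$ by finitely many algebraic operations, differentiations, integrations in time and applications of Lemma \ref{lam}. Also, $\log E$ is tame of size one on $\Sigma$, so each derivative of $E$ in $x$, $z/\delta$ or $U$ is $E\cdot O(1)$. Therefore the $O$ symbols for these quantities hold in the tame sense.

Picard iteration gives a curve of states $\overline U(t)=U+O(\Gamma^{-1})$ with $\overline U(0)=U$ and $\overline U_t\equiv X_{G(t)}(\overline U)$. We denote its components by $h,\vt$, and we set
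\[
\psi=\psi_{G(t)}(\overline U(t)),\qquad V=\psi_z/h_z,\qquad\cD=\pa_t-V\pa_x.
\]
Then $h_t\equiv\psi_x$ and $h_{zt}\equiv(Vh_z)_x$. The flux $\cF=(\sigma\na\psi)_2$ obeys $\cF_z=O(1)$ on $\Omega$, by \eqref{graph}. Since $(1+h_x^2)V=\cF+(h_x-\vt)\psi_x$, it follows that
\be\label{shear}
V_z=-\frac{\vt_z\psi_x}{1+h_x^2}+O(1)\quad\text{on }\Omega .
\ee
Again by Picard iteration, we find a phase $\Phi$ on $\Omega$ with $\cD\Phi\equiv0$ and $\Phi(0)=x+\kappa z$. On $\Sigma$ it obeys
\be\label{phase}
\Phi_x=1+O(\Gamma^{-1}),\qquad\pa_t\Phi_z=V_z+O(1),\qquad\Phi_z=h_zp+O(\Gamma^{-1}).
\ee

Consider perturbations $(w,\phi)$ of $(\vt,\psi)$ supported in $\Sigma$, with $h$ unchanged. Up to negligible terms, the linearization of \eqref{graph} is
\[
\mathcal P(w,\phi)=\big(h_z\cD w+\vt_z\phi_x,\ \ \na\cdot(\mathcal A\na\phi)+\vt_z\phi_x+\{\psi,w\}\big).
\]
Let $k=\delta^{-2}$, and insert $w=\mathsf a\,e^{ilk\Phi}$ and $\phi=\frac i{lk}\mathsf c\,e^{ilk\Phi}$, with $l=1$ or $2$. Set $Q=\mathcal A\na\Phi\cdot\na\Phi$. The leading parts of the two equations are $h_z\mathsf a_t=\vt_z\Phi_x\mathsf c$ and $Q\mathsf c=\{\psi,\Phi\}\mathsf a$. By \eqref{ode} and \eqref{phase},
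\[
\frac{\vt_z\Phi_x\{\psi,\Phi\}}{h_zQ}=\frac{\vt_z}{h_z}\,\frac{p\psi_x-V}{n(p)}+O(1)=\frac{E_t}E+O(1).
\]
Since $(k\delta)^{-1}=\delta\le\Gamma^{-1}$, the full equations $\mathcal P(w,\phi)\equiv0$ take the form
\be\label{amp}
\mathsf a_t=\frac{E_t}E\mathsf a+\mathcal R_1(\mathsf a,\mathsf c),\qquad\mathsf c=\frac{\{\psi,\Phi\}}Q\mathsf a+\delta\,\mathcal R_2(\mathsf a,\mathsf c),
\ee
where $\mathcal R_1,\mathcal R_2$ are linear differential operators in $\pa_x,\delta\pa_z$ with coefficients $O(1)$. We solve for $\mathsf a/E$ and $\mathsf c/E$ by iteration, treating the terms $\mathcal R_i$ as sources. Each iteration gains a factor $\Gamma^{-1}$ and preserves supports. Thus we can solve \eqref{amp} up to negligible errors, also with additional sources of the form $E\cdot O(\delta^{-C})$.

Let $b$ be real, supported in $\Sigma$, and tame of size one. We take $l=1$ and the solution with
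\[
\mathsf a=2\delta^{1/2}\frac{\vt_z}{h_z}E\,\big(b+O(\Gamma^{-1})\big),
\]
and we denote by $(w_1,\phi_1)$ the real parts of $(w,\phi)$. The quadratic term in both equations \eqref{graph} is $\{\phi_1,w_1\}=\na\cdot(w_1\na^\perp\phi_1)$. It is the sum of a second harmonic and of $\na\cdot j$, where
\[
j=\tfrac12\operatorname{Re}\Big(\overline{\mathsf a}\,\big(-\mathsf c\na^\perp\Phi+\tfrac ik\na^\perp\mathsf c\big)\Big).
\]
We cancel the second harmonic by a real solution $(w_2,\phi_2)$ with $l=2$. The amplitudes of $w_1$ and $w_2$ are $E\cdot O(\delta^{-C})$, so they are negligible at $t=0$ and $t=T_1$.

Let
\be\label{m}
m=\frac{h_z|\mathsf a|^2}{4\vt_z}=\delta\frac{\vt_z}{h_z}E^2b^2+O(\delta).
\ee
Then $m=O(\eps)$, $m_z=O(\Gamma)$, $j=O(\Gamma\eps)$ and $j\cdot\na\Phi=O(\Gamma\eps\delta)$. We multiply the amplitude of the first component of $\mathcal P$ by $\overline{\mathsf a}$ and take the real part. This gives $\frac14h_z\cD|\mathsf a|^2+\vt_zj_2\equiv0$, that is,
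\be\label{j2}
j_2\equiv-m_t+(Vm)_x .
\ee
It follows that $j_1=m_t\Phi_z+O(\eps)$. Integrating by parts in time and using \eqref{phase}, we obtain
\be\label{j1}
\int_0^{T_1}(j_1+V_zm)\,dt=O(\eps/\Gamma)=O(\delta).
\ee

{\bf Step 3. The mean response.} To cancel $\na\cdot j$ we use increments $U_2=(h_2,\vt'+\vt'')$ of $\overline U$ and $\psi_2$ of $\psi$. We solve, by Picard iteration from zero initial data,
\be\label{mean}
\pa_th_2\equiv\pa_x\psi_2,\qquad h_z\cD\vt'\equiv-\na\cdot j,\qquad h_z\cD\vt''\equiv\vt_x(\pa_z\psi_2-V\pa_zh_2),
\ee
where
\[
\psi_2=D\psi_G(\overline U)[U_2]+\psi_j,\qquad\na\cdot(\sigma\na\psi_j+j)=0 .
\]
These equations imply the linearization of \eqref{graph} with the term $\na\cdot j$ added to both equations. The function $\vt'$ is supported in $\Sigma$, and $\vt''$ vanishes on $\Omega$. Since $\na\cdot j=O(\Gamma^2)$, we have $U_2=O(\Gamma)$ and $\na\psi_2=O(\Gamma)$. Then \eqref{mean} gives $(h_2,\vt'')=O(1)$.

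By \eqref{j2}, the function $\tilde m=h_z\vt'-m_z$ obeys
\[
\tilde m_t-(V\tilde m)_x\equiv-(j_1+V_zm)_x,\qquad\tilde m(0)\equiv0 .
\]
Integrating in time improves the bound $\tilde m=O(\Gamma)$ first to $O(1)$ and then to $O(\eps)$. One more integration and \eqref{j1} give $\tilde m(T_1)=O(\delta)$. Thus
\be\label{U2}
U_2=(0,m_z/h_z)+O(1),\qquad\vt'(T_1)=O(\delta).
\ee

Let $\Psi=\int_0^{T_1}\psi_2\,dt$. The derivative $D\psi_G[(0,w)]$ solves the equation of Lemma \ref{lam} with $\cE=w\na^\perp\psi$. Using \eqref{U2} and $\sigma(\overline U)=\sigma(U)+O(\Gamma^{-1})$, we find
\[
\na\cdot\Big(\sigma(U)\na\Psi+\int_0^{T_1}\Big(\frac{m_z}{h_z}\na^\perp\psi+j\Big)dt+O(\Gamma^{-1})\Big)=0 .
\]
By \eqref{j2}, the integrand is, up to negligible terms,
\[
\na^\perp(Vm)+\Big(j_1+V_zm,\ \frac{m_z\psi_x}{h_z}-m_t\Big).
\]
The first term is divergence-free, the integral of $m_t$ is negligible, and \eqref{j1} applies. So only the vector $(0,\int m_z\psi_x/h_z\,dt)$ remains. Define
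\be\label{chib}
\chi_b=-\int_0^{T_1}\frac{m\psi_x}{1+h_x^2}\,dt=\delta Jb^2+O(\delta/\Gamma),
\ee
where we used \eqref{ode} and \eqref{m}. Because $\psi_{xz}$ and $h_{xz}$ are $O(1)$ and $\chi_b=O(\delta)$, we have, with the coefficients outside the integral evaluated at $U$,
\[
\mathcal A\na\chi_b=\na^\perp(h_x\chi_b)-\Big(0,\int_0^{T_1}\frac{m_z\psi_x}{h_z}\,dt\Big)+O(\Gamma^{-1}).
\]
Comparing with \eqref{H}, we conclude from Lemma \ref{lam} that $\na\Psi=\na(\chi_b+\cK\chi_b)+O(\Gamma^{-1})$. Integration of \eqref{mean} now yields
\be\label{net}
(h_2,\vt'')(T_1)=\cV(\Psi)+O(\Gamma^{-1})=Y_{\delta Jb^2}(U)+O(\Gamma^{-1}).
\ee

{\bf Step 4. The return path and the cost.} The increments $(0,\vt')$ and $(-h_z\vt'/\vt_z,0)$ change $\theta[U]$ by the same amount to first order. At $t=T_1$ the second one is $O(\Gamma^{-1})$, by \eqref{U2}. Solve $\pa_tU_3\equiv DX_G(\overline U)[U_3]$ backward in time, by Picard iteration, from
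\[
U_3(T_1)=(h_2-h_z\vt'/\vt_z,\ \vt'')(T_1).
\]
Then $Y^b(U)=U_3(0)$ is a tame field, and $Y^b=Y_{\delta Jb^2}+O(\Gamma^{-1})$ by \eqref{net}.

For small $\tau>0$ we move from $U$ to $U+\tau Y^b(U)$ as follows. On $[0,T_1]$ we use, in place of $(h,\vt,\psi)$, the functions
\[
h+\tau h_2,\qquad\vt+\tau^{1/2}w_1+\tau(w_2+\vt'+\vt''),\qquad\psi+\tau^{1/2}\phi_1+\tau(\phi_2+\psi_2).
\]
Then we follow $\overline U+\tau U_3$ backward from $T_1$ to $0$. By construction, the terms of orders $1$, $\tau^{1/2}$ and $\tau$ in \eqref{graph} are negligible on both legs. The residual of the second equation is the divergence of an $L^2$ field. For the oscillating terms we use here that they have zero mean and are supported in $\Omega$. At $t=0$ and at the junction $t=T_1$, the mismatches of $\theta$ are at most $\delta^{-C}(\tau^2+\delta^N)$. We remove the residuals and the mismatches by (P3) and (P2). This requires a fixed number of ordinary derivatives, and each of them costs a fixed power of $\delta$. Hence there is $C_*$, independent of $N$, such that
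\be\label{euler}
d\big(U,U+\tau Y^b(U)\big)\lesssim\delta^{-C_*}\big(|\tau|^{3/2}+\delta^N\big)\qquad\text{for }0\le\tau\le\delta^{C_*}.
\ee

{\bf Step 5. Conclusion.} If $U'=U-\tau Y^b(U)$, then $U'+\tau Y^b(U')=U+O(\tau^2)$. By (P1) and \eqref{lip}, \eqref{euler} therefore holds for $|\tau|\le\delta^{C_*}$. By composition it holds also for sums and differences of the fields $Y^b$.

Let $\eta_\Sigma=O(1)$ be a cutoff equal to one on $\Sigma_0$ and supported in $\Sigma$. By \eqref{Jlow}, the functions
\[
b_{i,\pm}=\frac12\Big(\eta_\Sigma\pm\frac{J_i\,\chi}{\delta(J_1^2+J_2^2)}\Big)
\]
are tame of size one, and $\chi=\delta\sum_iJ_i(b_{i,+}^2-b_{i,-}^2)$. We set $\widetilde Y=\sum_i(Y^{b_{i,+}}-Y^{b_{i,-}})$, using the $i$th control in the $i$th term. Then $\widetilde Y-Y_\chi$ is tame of size $\Gamma^{-1}$.

Finally, divide the curve $e^{\tau\widetilde Y}U$ into at most $\delta^{-N/2}$ steps of length $|\tau'|\le\delta^{N/2}$. Each step differs from a move $U'\mapsto U'+\tau'\widetilde Y(U')$ by $O(|\tau'|^2+|\tau'|\delta^{12})$. By \eqref{euler} and \eqref{lip}, the total cost is $\lesssim\delta^{N/4-C_*}+\delta^{11}$. We take $N\ge4C_*+44$.
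\end{proof}

\section{Commutators and Proof of the Control Result}\label{S5}

The fields of Proposition \ref{wave} are generated by functions supported in the steep layers. Their commutators are not restricted in this way.

\begin{lem}\label{bracket}
Let $\chi_1,\chi_2=O(\delta)$ be supported in $\Sigma_0$ and independent of $U$, and let $\psi_i=\cK\chi_i$. Then
\[
[Y_{\chi_1},Y_{\chi_2}]=Y_{\chi_3}+Y_{\chi_4},\qquad\chi_3=\frac{\pa_x\chi_1\,\pa_z\psi_2-\pa_x\chi_2\,\pa_z\psi_1}{h_z},\qquad\chi_4=\frac{\{\psi_1,\psi_2\}}{h_z}.
\]
The function $\chi_3$ is supported in $\Sigma_0$ and tame of size $\delta$, and $\na\chi_4$ is tame of size $\eps^2$.
\end{lem}

\begin{proof}
Let $H_i=\chi_i+\psi_i$ and $V_i=\pa_zH_i/h_z$, and let $D_i$ denote differentiation along $Y_{\chi_i}$. We claim that the commutator is $\cV(H_{12})$, where $H_{12}=D_1H_2-D_2H_1$. This is clear for the first component. The second component is $(D_1V_2-D_2V_1+V_2\pa_xV_1-V_1\pa_xV_2)\vt_x$, and the factor in parentheses equals $\pa_zH_{12}/h_z$ because $D_ih_z=(V_ih_z)_x$.

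Write $\psi_i=\zeta_i(x,h)$. In the variable $y$, equation \eqref{K} says that $\Delta\zeta_i=-\{H_i,\theta\}=D_i\theta$. Hence $\zeta_{12}=D_1\zeta_2-D_2\zeta_1$ obeys $\Delta\zeta_{12}=-\{H_{12},\theta\}$. On the other hand, the chain rule gives
\[
H_{12}=D_1\psi_2-D_2\psi_1=\zeta_{12}(x,h)+\frac{\pa_xH_1\,\pa_z\psi_2-\pa_xH_2\,\pa_z\psi_1}{h_z}=\zeta_{12}(x,h)+\chi_3+\chi_4 .
\]
Thus $\zeta_{12}(x,h)=\cK(\chi_3+\chi_4)$, which proves the identity.

Since $\{\chi_i,\vt\}=\pa_x(\vt_z\chi_i)$ and $\vt_z\chi_i=O(\eps)$, Lemma \ref{lam} shows that $\na\psi_i$ is tame of size $\eps$. This gives the claim for $\chi_3$. The fluxes $\cF^i=(\sigma\na\psi_i)_2$ obey $\pa_z\cF^i=-\pa_x\big((\sigma\na\psi_i)_1+\vt_z\chi_i\big)=O(\eps)$, and
\be\label{flux}
\chi_4=\frac{\cF^2\pa_x\psi_1-\cF^1\pa_x\psi_2}{1+h_x^2}.
\ee
Every factor here can be differentiated once in $z$ without loss, so $\na\chi_4$ is tame of size $\eps^2$.
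\end{proof}

We next express the contraction of the profile in terms of a bracket. A superscript $\circ$ on $\sigma$ or $\cK$ denotes evaluation at the unstratified pair $U^\circ$. In the next lemma we identify functions of $(x,z)$ and of $y$ by $y=(x,h_0)$.

\begin{lem}\label{macro}
There are functions $\xi_i,I_i$, $i=1,2$, supported in $\Omega_0$ and with all ordinary derivatives $\lesssim1$, such that
\be\label{xi}
\na\cdot(\sigma^\circ\na\xi_i)+\pa_xI_i=0,
\ee
and such that $\chi^\circ=\{\xi_1,\xi_2\}/\pa_zh_0$ and $H^\circ=\chi^\circ+\cK^\circ\chi^\circ$ obey, in the variable $y$,
\be\label{target}
\|\pa_\ell\bT_\ell-\{H^\circ,\bT_\ell\}\|_{L^\infty}\le C/L .
\ee
\end{lem}

\begin{proof}
Let $\eta_1(z)$ be a cutoff equal to one for $|z|\le2$ and supported in $|z|<3$. Let
\[
H_*=-z\,\eta_1(z)\int_{-\infty}^x\pa_\ell a_\ell .
\]
By \eqref{area}, $H_*$ is supported in $|x|\le1$, and $\{H_*,\bT_\ell\}=\pa_\ell\bT_\ell$ in the variable $y$. This function has compact support and zero mean. Its Newtonian potential $\mathcal N$ on $\RR^2$, with $\Delta\mathcal N=\pa_\ell\bT_\ell$, obeys $|\na^k\mathcal N|\le C_k(1+|y|)^{-1-k}$. Put $\chi_*=H_*+\eta(y/L)\mathcal N$ and $H=\chi_*+\cK^\circ\chi_*$. By \eqref{H},
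\[
\cL_{\bT_\ell}(H-H_*)=\Delta\big(\eta(y/L)\mathcal N\big)-\pa_\ell\bT_\ell .
\]
The right hand side has zero mean, is supported in $L\le|y|\le2L$, and is bounded by $CL^{-3}$. The energy identity and interior estimates give $\|\na(H-H_*)\|_{L^\infty}\le C/L$. By \eqref{K}, $\{H,\bT_\ell\}$ depends only on $\{\chi_*,\bT_\ell\}$. So \eqref{target} holds if $\chi^\circ=\chi_*$ on the set $\{|x|\le5L,\ \frac12\le|z|\le2\}$.

Let $\xi_1=x\,\eta_2(x,z)$, where $\eta_2$ is even in $x$, equal to one on $\{|x|\le2L,|z|\le3\}$ and supported in $\{|x|<3L,|z|<4\}$. Let
\[
\xi_2=\xi+\xi'+\xi'',\qquad\xi=\eta_1(z)\int_0^{y_2}\chi_*(y_1,t)\,dt,
\]
where $\xi'$ is supported in $\{|x|<1,|z|<\frac12\}$ and $\xi''$ is supported in $\{3L<x<4L,|z|\le3\}$. Then $\chi^\circ=\pa_{y_2}(\xi+\xi')$, which equals $\chi_*$ on the required set.

We choose $\xi'$ and $\xi''$ so that \eqref{xi} has compactly supported solutions $I_i$. On $\Omega$ we have $\{\xi_i,\vt^\circ\}=\pa_x(S'\xi_i)$. Thus we need $\Pi\xi_i=0$, where
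\[
\Pi g(z)=\int\na\cdot(\mathcal A\na g)\,dx=\pa_z\int\Big(\frac{1+h_x^2}{h_z}g_z-h_xg_x\Big)dx,\qquad h=za_\ell(x).
\]
This holds for $\xi_1$, which is odd in $x$. Near $y_2=0$,
\[
\Delta_y\arctan z=y_2\big((1/a_\ell)''-2a_\ell^{-3}\big)+\text{terms of order }y_2^3,
\]
and the coefficient of $y_2$ is negative at a minimum point of $a_\ell$. We can therefore take for $\xi'$ a multiple of a fixed bump function of $y/\ell$ such that $\int(\xi+\xi')\Delta_y\arctan z\,dy=0$. Then $\Pi(\xi+\xi')$ is orthogonal to $1$ and to $\arctan z$. Consequently $((1+z^2)v')'=-\Pi(\xi+\xi')$ has a solution $v(z)$ supported in $|z|\le3$. Let $\xi''=b(x)v(z)$, with $b$ supported in $(3L,4L)$ and $\int b(x)x^{-1}dx=1$. Since $h=zx$ there, $\Pi\xi''=((1+z^2)v')'$, and so $\Pi\xi_2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
Let $\omega$ be smooth, $2\pi$-periodic and supported in $\{\cos>\frac12\}$, with $\omega\cos$ of mean one. Let $\chi_i=\delta\,\omega(z/\delta)I_i$ for $i=1,2$, and let $\chi_3,\chi_4$ be as in Lemma \ref{bracket}. Proposition \ref{wave}, applied to $\chi_1,\chi_2,\chi_3$, gives fields $\widetilde Y_1,\widetilde Y_2,\widetilde Y_3$. We define
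\be\label{W}
W=\eps^{-2}\big([\widetilde Y_1,\widetilde Y_2]-\widetilde Y_3\big)=\eps^{-2}Y_{\chi_4}+O(\eps).
\ee
Here we used $\eps^{-2}\Gamma^{-1}=\eps$. By Lemma \ref{bracket}, $W$ is a tame field.

{\bf Step 1. The cost of moving along $W$.} For $0<t\le\delta^4$, Taylor's formula gives
\[
e^{-t^2\widetilde Y_3}e^{-t\widetilde Y_2}e^{-t\widetilde Y_1}e^{t\widetilde Y_2}e^{t\widetilde Y_1}U=U+t^2\eps^2W(U)+O(\delta^{12}).
\]
Let $0<\tau\le\eps^{1/2}$. We divide the curve from $U_0$ to $e^{\tau W}U_0$ into at most $\delta^{-9}$ steps of length $t^2\eps^2$, with $t\le\delta^4$. By \eqref{free} and \eqref{lip}, each step costs $\lesssim\delta^{11}$. Therefore
\be\label{Wcost}
d(U_0,e^{\tau W}U_0)\lesssim\delta^2 .
\ee

{\bf Step 2. The value of $W$ at $U_0$.} Write $\omega\cos=1+\omega_1'$ with $\omega_1$ periodic. Then
\[
(\vt_z\chi_i,0)=\eps(I_i,0)-\eps\delta\,\na^\perp\big(\omega_1(z/\delta)I_i\big)+O(\delta).
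\]
Since $\sigma(U_0)=\sigma^\circ+O(\eps)$, Lemma \ref{lam} and \eqref{xi} give $\na\psi_i=\eps\na\xi_i+O(\eps^2)$ at $U_0$. Hence $\chi_5=\eps^{-2}\chi_4-\chi^\circ$ obeys $\chi_5=O(\eps)$ and $\na\chi_5=O(1)$. Outside $\Omega$ we have $|\na\psi_i|\lesssim\eps^2$, so \eqref{flux} gives $|\pa_z\chi_5|\lesssim\eps$ there. As $\vt_x=0$ on $\Omega$, both components of $\cV(\chi_5)$ are $\lesssim\eps$ in $L^\infty$. Moreover,
\[
\vt_0\na^\perp\chi_5=\na^\perp(\vt^\circ\chi_5)-\chi_5\na^\perp\vt^\circ+O(\eps)=\na^\perp(\vt^\circ\chi_5)+O(\eps),
\]
so $\na\cK\chi_5=O(\eps)$. Also $\na(\cK\chi^\circ-\cK^\circ\chi^\circ)=O(\eps)$. By \eqref{W} we conclude that
\[
\big\|W(U_0)-\big(H^\circ_x,\ H^\circ_z\vt^\circ_x/\pa_zh_0\big)\big\|_{L^\infty}\lesssim\eps .
\]

{\bf Step 3. Conclusion.} Let $(h,\vt)=e^{\tau W}U_0=U_0+\tau W(U_0)+O(\eps)$. Up to errors $\lesssim\eps$ in $L^\infty$,
\[
h=h_0+\tau H^\circ_x,\qquad\vt=\vt^\circ+\tau H^\circ_z\vt^\circ_x/\pa_zh_0 .
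\]
The function $\bT_\ell-\tau\{H^\circ,\bT_\ell\}$ of $y$ has ordinary derivatives $\lesssim1$. By Taylor's formula, its value at $(x,h)$ equals the same expression for $\vt$, up to an error $\lesssim\eps$. Using \eqref{target}, we obtain
\[
\|\theta[U_0]-\bT_\ell\|_{L^\infty}\le\eps,\qquad\|\theta[e^{\tau W}U_0]-\bT_{\ell-\tau}\|_{L^\infty}\le CL^C\eps+C\tau/L .
\]
By (P2) and \eqref{Wcost}, $d(\bT_\ell,\bT_{\ell-\tau})\le CL^C\eps+C\tau/L$. We go from $\ell=1$ to $\ell=\frac12$ in $\lceil\eps^{-1/2}\rceil$ equal steps. The total cost is at most $CL^C\eps^{1/2}+C/L$. For small $c$ and small $\lambda$ this is at most $\eps^{c/2}$. The number of paths that we concatenated is polynomial in $1/\eps$, so (P1) gives the proposition with $c_0=c/2$.
\end{proof}

\section{Formation of the Discontinuity}\label{S6}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. One stage.} Let $\nu=\lambda^{\gamma/2}$. On a time interval of length $\lambda\nu$ we use the variable $y=x/\lambda$, and we measure time in units of $\lambda\nu$. With the stream function measured in units of $\lambda/\nu$, the system \eqref{th} becomes
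\be\label{resc}
\pa_t\theta+\{\zeta,\theta\}+\nu\big(c_1R^\perp\theta\cdot\na\theta+c_2\Lambda\theta\big)=\tilde f,\qquad\cL_\theta\zeta=\nu c_3\Lambda\theta,
\ee
where $\tilde f=\beta\lambda\nu f$. Let $(\theta^c,\zeta^c,G,f^c)$ be the solution given by Proposition \ref{control}, and let $K=\eps^{-C_0}$. We define
\[
\theta=\theta^c+g,\qquad g(y,t)=\nu\sum_iG_i(t)g_i(\lambda y),
\]
and then we define $\zeta$ and $\tilde f$ by \eqref{resc}. Below, the exponents $C$ of $K$ do not depend on $\varsigma$. We fix $\varsigma$ so small that all the quantities $\nu K^C$ that occur are at most $\eps$.

Let $\overline\zeta_b(y)=\lambda^{-1}\zeta_b(\lambda y)$. Then $\cL_{\bT_1}\overline\zeta_b=c_3\Lambda\bT_1$, and $\|\na\overline\zeta_b\|_{C^3}\le C$ by Proposition \ref{ell}(2). Since $\lambda\nu^2=\lambda^{1+\gamma}$, the definition \eqref{Fi} gives
\be\label{match}
G\cdot\overline F=\nu c_3\Lambda g-\nu\{\overline\zeta_b,g\}.
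\ee
Write $\theta^c=\bT_1+\theta'$ and $\zeta^c=G\cdot Z+\tilde\zeta$, with $Z$ taken at $\ell=1$. Then $\cL_{\theta^c}\tilde\zeta=-\na\cdot(\theta'\na^\perp(G\cdot Z))$, so $\|\na\tilde\zeta\|_{H^3}\le K^C$ by \eqref{en}.

Let $\zeta'$ solve $\cL_{\bT_1+g}\zeta'=-\{G\cdot Z,g\}$, that is, $\cL_{\bT_1}\zeta'=-\{G\cdot Z+\zeta',g\}$. Let $A=\|(1+|y|)^\gamma\na\zeta'\|_{L^\infty}$. Proposition \ref{ell}(1), applied in the original variable, gives $A\le C\nu K(K+A)$. Hence $A\le C\nu K^2$, and interior estimates give $\|\na\zeta'\|_{C^3}\le\nu K^C$. By \eqref{match}, the remainder $\zeta''=\zeta-\zeta^c-\zeta'-\nu\overline\zeta_b$ solves
\[
\cL_\theta\zeta''=-\na\cdot\Big(\nu c_3R\theta'+g\na^\perp\tilde\zeta+\theta'\na^\perp(\zeta'+\nu\overline\zeta_b)\Big).
\]
By \eqref{en}, $\|\na\zeta''\|_{H^3}\le\nu K^C$. Altogether, $\|\na(\zeta-\zeta^c)\|_{C^1}\le\nu K^C$. Now
\[
\tilde f-f^c=\pa_tg+\{\zeta^c,g\}+\{\zeta-\zeta^c,\theta\}+\nu\big(c_1R^\perp\theta\cdot\na\theta+c_2\Lambda\theta\big).
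\]
By \eqref{poly}, \eqref{sym} and the bound $\|R\bT_1\|_{C^1}\le C\log(1/\lambda)$, the right hand side is at most $\nu K^C\le\eps$ in $C^1$. Also $\|f^c\|_{C^1}\le K^C$, by \eqref{ctl} and \eqref{poly}.

We return to the original variables. On an interval $I$ of length $\lambda\nu$ we have a smooth solution of \eqref{th} that equals $\Theta_\lambda$ near the left end and $\Theta_{\lambda/2}$ near the right end. With $c_4=c_0\varsigma$, it obeys
\be\label{stage}
\|f\|_{L^1(I;L^\infty)}\le C\lambda^{c_4},\qquad\|f\|_{L^\infty(I;C^1)}\le C\lambda^{-3},
\ee
and, using the maximum principle for \eqref{ctl},
\be\label{close}
\|\theta(t)\|_{L^\infty}\le M+C\lambda^{c_4},\qquad\|\theta(t)-\Theta_\lambda\|_{L^2(\TT^2)}\le\lambda K+C\nu K\le C\lambda^{c_4}.
\ee

{\bf Step 2. All the stages.} We place one after another the stages with $\lambda=2^{-n}$, $n\ge n_0$. Their lengths have a finite sum $T$. The resulting $\theta$ is smooth on $\TT^2\times[0,T)$, and therefore so is the function $f$ defined by \eqref{th}. Let $s=1/(1-\alpha)$, with $\alpha>0$ so small that $3\alpha s\le c_4/2$. The inequality $\|f\|_{C^\alpha}\le C\|f\|_{L^\infty}^{1-\alpha}\|f\|_{C^1}^\alpha$ and \eqref{stage} give
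\[
\int_0^T\|f\|_{C^\alpha}^s\,dt\le C\sum_{n\ge n_0}2^{-n(c_4-3\alpha s)}\le C2^{-n_0c_4/2}.
\]
We set $q=\theta/\beta$ and subtract from $q$ and $f$ their spatial means. Since $M\le\beta\varepsilon_0/10$, the bound \eqref{small} holds for large $n_0$. By \eqref{close}, $q(t)$ converges in $L^2$ to $\beta^{-1}\eta P(\varphi)$ minus its mean. This limit has no continuous representative. By the Arzel\`a--Ascoli theorem, no H\"older norm of $q(t)$ stays bounded along any sequence $t\to T$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{zero}}\label{A}

We follow \cite{ACILN}, with a modulus that depends on time. Let $B=0$, so that $u=-\mathbb P(qRq)$ with $\mathbb P$ the Leray projector. In this appendix $h$ is a spatial increment, $\delta_hq(x)=q(x+h)-q(x)$, and
\[
D=\delta_hq\,\Lambda\delta_hq-\tfrac12\Lambda(\delta_hq)^2\ge c\int_{[-\pi,\pi]^2}\frac{|\delta_hq(x)-\delta_hq(x-z)|^2}{|z|^3}\,dz .
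\]
We use \cite[Proposition 4.2 and (1.18)]{ACILN}. If $q$ obeys a concave modulus $\omega$, if $|\delta_hq(x)|=\omega(|h|)$, and if $2^{-J-1}<|h|\le2^{-J}$, then, with $\Delta_j$ the Littlewood--Paley blocks,
\be\label{cite}
|\delta_hu(x)|\le C\Big(\|q\|_{L^\infty}+\sum_{j=-1}^J\|\Delta_jq\|_{L^\infty}\Big)\Big(\omega(|h|)+\sqrt{|h|D}\Big).
\ee

By the maximum principle, $|q|\le Q:=1+\|q(0)\|_{L^\infty}+\|f\|_{L^1_tL^\infty_x}$. Let $l(r)=4+\log(\sqrt2\pi/r)$, let $0<\kappa\le1$, and set
\[
\omega(r,t)=\min\{4Q,\ N(t)l(r)^{-\kappa}\},\qquad N(t)=N_0+t+C_\alpha\int_0^t\|f\|_{C^\alpha},
\]
where $C_\alpha=\sup r^\alpha l(r)$. For large $N_0$, the datum obeys this modulus strictly, and equality $|\delta_hq|=\omega$ is possible only for small $|h|$. Suppose that equality occurs for the first time at $(x,h,t)$. Then $h\ne0$ because $q$ is smooth, and $\omega\le2Q$ there. The equation for $(\delta_hq)^2$ gives
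\be\label{contact}
\omega\,\pa_t\omega\le\omega\,\pa_r\omega\,|\delta_hu|-D+\omega|\delta_hf| .
\ee

Since $r\pa_r\omega\le\omega/4$, a smooth average of $\delta_hq$ over a ball of radius $K|h|$ is at most $C\omega(K|h|)/K\le\omega(|h|)/2$, for a large absolute constant $K$. The Cauchy--Schwarz inequality then gives $\omega^2\le C|h|D$. The first factor in \eqref{cite} is at most $CQ\,l(|h|)$, and $\pa_r\omega=\kappa\omega/(|h|\,l(|h|))$. Therefore
\[
\omega\,\pa_r\omega\,|\delta_hu|\le C\kappa Q\,\omega D\le C\kappa Q^2D\le D
\]
for small $\kappa$. Now \eqref{contact} yields $N'(t)\le l(|h|)^\kappa|h|^\alpha\|f\|_{C^\alpha}\le C_\alpha\|f\|_{C^\alpha}$, which contradicts the definition of $N$. Thus $q(t)$ obeys the modulus $\omega(\cdot,T)$ for all $t<T$. \qed

\end{document}
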